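\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathsf{P}}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title[Hausdorff measures and large products of partial quotients]{Hausdorff measures of sets with many large products of partial quotients in continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[a_1(x),a_2(x),\ldots]$ be the continued fraction expansion of an irrational $x\in(0,1)$. Given $\ell\ge1$, $r\ge2$ and an arbitrary function $\varphi\colon\N\to[2,\infty)$, let $\cF_{\ell,r}(\varphi)$ be the set of those $x$ for which
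$$\#\big\{k\le n\colon a_k(x)\cdots a_{k+\ell-1}(x)\ge\varphi(n)\big\}\ge r\quad\text{for infinitely many }n.$$
We determine the $s$-dimensional Hausdorff measure of this set, by explicit criteria, for every $s\in(0,1]$. In particular we obtain a closed pressure formula for its Hausdorff dimension for all $\ell$ and $r$, and we find its measure at the critical exponent. The dimension was previously known for $\ell=1$ and for $(\ell,r)=(2,2),(3,2)$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
Let $\II$ be the set of irrational numbers in $(0,1)$, and let $T(x)=1/x-\lfloor1/x\rfloor$ be the Gauss map on $\II$. The integers $a_n(x)=\lfloor1/T^{n-1}(x)\rfloor$ are the partial quotients in the expansion
$$x=\cfrac1{a_1(x)+\cfrac1{a_2(x)+\cdots}}=[a_1(x),a_2(x),\ldots].$$
We write $\cL$ for Lebesgue measure, $\cH^s$ for $s$-dimensional Hausdorff measure and $\dim_H$ for Hausdorff dimension.

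A basic question of the metrical theory is how often large partial quotients occur. By the Borel--Bernstein theorem, the set on which $a_n(x)\ge\varphi(n)$ infinitely often is null if $\sum1/\varphi(n)<\infty$ and has full measure otherwise. Its dimension was found by {\L}uczak \cite{L97} for doubly exponential $\varphi$ and by Wang and Wu \cite{WW08} in general. Products entered the subject when Kleinbock and Wadleigh \cite{KW18} related the size of $a_na_{n+1}$ to improvements of Dirichlet's theorem. Huang, Wu and Xu \cite{HWX20} then treated products of any length, and Bakhtawar and Rams \cite{BR25} obtained the dimension for weighted products.

The occurrence of \emph{several} large terms before time $n$ is the obstruction in the trimmed strong law of Diamond and Vaaler \cite{DV86}. To describe it, fix $\ell\ge1$ and $r\ge2$, and put
\begin{gather*}
\Pi_k(x)=a_k(x)\cdots a_{k+\ell-1}(x),\qquad
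A_n(t)=\big\{x\in\II\colon\#\{k\le n\colon\Pi_k(x)\ge t\}\ge r\big\},\\
\cF_{\ell,r}(\varphi)=\limsup_{n\to\infty}A_n(\varphi(n)).
\end{gather*}
Throughout, $\varphi$ maps $\N$ to $[2,\infty)$, and
$$\log B=\liminf_{n\to\infty}\frac{\log\varphi(n)}n,\qquad\log b=\liminf_{n\to\infty}\frac{\log\log\varphi(n)}n.$$
Let $\PP(s)=\PP(T,-s\log|T'|)$ be the pressure function (see Subsection \ref{ss:pressure}). The known dimension results all have the form
\begin{equation}\label{eq:dim}
\dim_H\cF_{\ell,r}(\varphi)=
\begin{cases}
1,&B=1,\\
\inf\{s\in(1/2,1)\colon\PP(s)\le g(s)\log B\},&1<B<\infty,\\
1/(1+b),&B=\infty,
\end{cases}
\end{equation}
with a function $g$ found case by case. The first is due to Tan, Tian and Wang \cite{TTW23}, who settled $(\ell,r)=(1,2)$ with $g(s)=3s-1$. For $\ell\ge2$ the products may share factors. This difficulty was first handled by Tan and Zhou.

\begin{thm}[Tan--Zhou, \cite{TZ24}]\label{TZ}
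For non-decreasing $\varphi$, the set $\cF_{2,2}(\varphi)$ is null or full according as
$$\sum_{n=1}^\infty\Big(\frac{n\log^2\varphi(n)}{\varphi(n)^2}+\frac1{\varphi(n)}\Big)$$
converges or diverges. Its dimension is given by \eqref{eq:dim} with $g(s)=3s-1-s^2$.
\end{thm}

They also raised the problem of longer products. Their theorem has since been extended in two directions.

\begin{thm}[Brown-Sarre--Gonz\'alez Robert--Hussain, \cite{BGH24}]\label{BGH}
For non-decreasing $\varphi$ and $\ell\ge2$, the set $\cF_{\ell,2}(\varphi)$ is null or full according as
$$\sum_{n=1}^\infty\Big(\frac{n\log^{2\ell-2}\varphi(n)}{\varphi(n)^2}+\frac{\log^{\ell-2}\varphi(n)}{\varphi(n)}\Big)$$
converges or diverges. For $\ell=3$ its dimension is given by \eqref{eq:dim} with
$$g(s)=\frac{3s^3-5s^2+4s-1}{s^2-s+1}.$$
\end{thm}

\begin{thm}[Xiao, \cite{X25}]\label{Xiao}
Let $\psi(n)=\inf_{m\ge n}\varphi(m)$. The set $\cF_{1,r}(\varphi)$ is null or full according as $\sum n^{r-1}\psi(n)^{-r}$ converges or diverges. Its dimension is given by \eqref{eq:dim} with $g(s)=s+(r-1)(2s-1)$.
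\end{thm}

In this paper we determine $\cH^s(\cF_{\ell,r}(\varphi))$ for all $\ell\ge1$, $r\ge2$, all $\varphi$ and all $s\in(0,1]$. The endpoint $s=1$ is the easiest case.

\begin{thm}\label{thm1}
Let $\varphi\colon\N\to[2,\infty)$ be arbitrary and let $\psi(n)=\inf_{m\ge n}\varphi(m)$. Then $\cL(\cF_{\ell,r}(\varphi))$ equals $0$ or $1$ according as the series
\begin{equation}\label{eq:series1}
\sum_{n=1}^\infty n^{r-1}\Big(\frac{\log^{\ell-1}\psi(n)}{\psi(n)}\Big)^r
\end{equation}
converges or diverges.
\end{thm}

To state the main result, write $r=p\ell+d$ with $p\ge0$ and $1\le d\le\ell$. Put $\rho=(1-s)/s$ for $0<s<1$, and define
\begin{align}
g_{\ell,r}(s)&=(2s-1)\Big(p+1+\frac{\rho^{\ell+1-d}}{1-\rho^\ell}\Big)\qquad(1/2<s<1),\label{eq:g}\\
\kappa_{\ell,r}&=p\max\{1,\ell-1\}+\max\{0,d-2\}.\label{eq:kappa}
\end{align}
Let $\Li(t)=\int_2^t dy/\log y$ for $t\ge2$, and $\Li(t)=0$ for $t<2$.

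\begin{thm}\label{thm2}
Let $\ell\ge1$, $r\ge2$, $0<s<1$, and let $\varphi\colon\N\to[2,\infty)$ be arbitrary. Then either $\cH^s(\cF_{\ell,r}(\varphi))=0$, or $\cH^s(\cF_{\ell,r}(\varphi)\cap J)=\infty$ for every non-degenerate interval $J\subset(0,1)$. The second alternative holds if and only if
\begin{itemize}
\item[\rm(1)] when $1/2<s<1$,
$$\sum_{n=1}^\infty\frac{n^{\kappa_{\ell,r}}\,e^{n\PP(s)}}{\varphi(n)^{g_{\ell,r}(s)}}=\infty;$$
\item[\rm(2)] when $s=1/2$,
$$\liminf_{n\to\infty}\Big(\Li\Big(\frac{\log\varphi(n)}{\ell}\Big)-2n-\log\log n\Big)=-\infty;$$
\item[\rm(3)] when $0<s<1/2$,
$$\liminf_{n\to\infty}\rho^{-n}\log\varphi(n)<\infty.$$
\end{itemize}
\end{thm}

The dimension follows from this.

\begin{thm}\label{thm3}
For all $\ell\ge1$, $r\ge2$ and $\varphi\colon\N\to[2,\infty)$, formula \eqref{eq:dim} holds with $g=g_{\ell,r}$. When $1<B<\infty$, the dimension is the unique root $s_B\in(1/2,1)$ of $\PP(s)=g_{\ell,r}(s)\log B$.
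\end{thm}

Several comments are in order.
\begin{itemize}
\item For $r=2$ and every $\ell$, formula \eqref{eq:g} becomes
$$g_{\ell,2}(s)=(2s-1)\Big(1+\frac{s(1-s)^{\ell-1}}{s^\ell-(1-s)^\ell}\Big).$$
The values $\ell=1,2,3$ give the functions of \cite{TTW23,TZ24,BGH24}, and $g_{1,r}$ is the function in Theorem \ref{Xiao}. Theorem \ref{thm1} shows that the second summand in Theorems \ref{TZ} and \ref{BGH} may be omitted.

\item The earlier results do not decide the measure at a critical exponent $s<1$, and to our knowledge Theorem \ref{thm2} is new for every pair $(\ell,r)$. For the set of Tan and Zhou the series in (1) is $\sum e^{n\PP(s)}\varphi(n)^{-(3s-1-s^2)}$.

\item If $\varphi(n)=n^\alpha B^n$ for large $n$, with $1<B<\infty$, then $\cH^{s_B}(\cF_{\ell,r}(\varphi))$ is infinite exactly when $\alpha g_{\ell,r}(s_B)\le\kappa_{\ell,r}+1$. If $\varphi(n)=(n!)^\alpha$ for large $n$, with $\alpha>0$, then the dimension is $1/2$, and $\cH^{1/2}(\cF_{\ell,r}(\varphi))$ is infinite exactly when $\alpha\le2\ell$.

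\item The integer $\kappa_{\ell,r}$ counts the degrees of freedom of the cheapest configurations of $r$ large products. For $\ell=1$ these are the positions of the large partial quotients. For $\ell\ge2$ they can be taken to be the logarithmic sizes of the partial quotients in $r$ consecutive products.

\item Some ingredients come from earlier work. The linear forms that measure the cost of a cover appear in the dimension formulas of Hussain and Shulga \cite{HS23} and of \cite{BR25}. The estimate for two overlapping products in Lemma \ref{lem:cluster} is due to \cite{BGH24} when $s=1$. The use of $\psi$ and of dyadic blocks in Section \ref{sec:leb} follows \cite{X25}; see also \cite{DFL22}. Proposition \ref{pro:transfer} is a form of the mass transference principle of He \cite{He24}, whose origins are in \cite{BV06,F94}; we include a direct proof.
\end{itemize}

{\noindent\bf Notation.} The relation $X\ll Y$ means $X\le CY$ for a constant $C$, and $X\asymp Y$ means $X\ll Y\ll X$. Unless stated otherwise, constants depend only on $\ell$, $r$ and $s$. We put $y^+=\max\{y,0\}$ and abbreviate $\cF_{\ell,r}(\varphi)$ to $\cF(\varphi)$. The Hausdorff content $\cH^s_\infty(E)$ is the infimum of $\sum|J_i|^s$ over all countable covers of $E$ by intervals. It is countably subadditive and has the same null sets as $\cH^s$.

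\section{Preliminaries}
This section collects the estimates and measure-theoretic tools used in the proofs.

\subsection{Continued fractions}
For a word $w=(w_1,\ldots,w_k)\in\N^k$, let $q(w)$ be the denominator of $[w_1,\ldots,w_k]$ and put
$$f_w(y)=[w_1,\ldots,w_{k-1},w_k+y],\qquad I(w)=f_w([0,1]).$$
For the empty word, $q(w)=1$ and $f_w$ is the identity. The interval $I(w)$ is a cylinder of order $k$. Its irrational points are those whose expansion starts with $w$. We use the following classical facts \cite{KH63}:
\begin{gather}
\prod_iw_i\le q(w)\le\prod_i(w_i+1),\qquad q(w)\ge2^{(k-1)/2},\qquad1\le\frac{q(ww')}{q(w)q(w')}\le2,\label{eq:q}\\
a\le\frac{q(wa)}{q(w)}\le a+1\quad(a\in\N),\qquad\frac1{4q(w)^2}\le|f_w'|\le\frac1{q(w)^2}.\label{eq:dist}
\end{gather}
In particular, the set $\{x\in I(w)\colon a_{k+1}(x)\ge R\}$ lies in an interval of length at most $q(w)^{-2}R^{-1}$. Let $t_1,t_2,\ldots\ge0$. Covering each point at the first $k$ with $\log a_k>t_k$, we obtain
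\begin{equation}\label{eq:first}
\cH^s_\infty\{x\in\II\colon\log a_k(x)>t_k\text{ for some }k\ge1\}\le\sum_{k=1}^\infty e^{-st_k}\prod_{i=1}^{k-1}\ \sum_{a\le e^{t_i}}a^{-2s}.
\end{equation}

\subsection{The Chung--Erd\H{o}s inequality}
For finitely many events in a probability space, the inequality of \cite{CE52} states that
$$\nu\Big(\bigcup_iE_i\Big)\sum_{i,j}\nu(E_i\cap E_j)\ge\Big(\sum_i\nu(E_i)\Big)^2.$$
It has the following immediate consequence.

\begin{lem}\label{lem:CE}
Suppose that $\nu(E_i\cap E_j)\le C\nu(E_i)\nu(E_j)$ for all $i\ne j$. Then
$$\nu\Big(\bigcup_iE_i\Big)\ge\frac1{1+C}\min\Big\{1,\sum_i\nu(E_i)\Big\}.$$
If $\sum\nu(E_i)=\infty$, then $\nu(\limsup E_i)\ge1/(1+C)$.
\end{lem}

\subsection{Pressure function and Gibbs measures}\label{ss:pressure}
For $s>1/2$ the pressure is
$$\PP(s)=\lim_{k\to\infty}\frac1k\log\sum_{w\in\N^k}q(w)^{-2s}.$$

\begin{lem}[Mauldin--Urba\'nski, \cite{MU99,MU03}]
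The function $\PP$ is finite, continuous and strictly decreasing on $(1/2,\infty)$. It satisfies $\PP(1)=0$, and $\PP(s)\to\infty$ as $s\downarrow1/2$. For each $s>1/2$ there is a Borel probability measure $\nu$ on $\II$ such that
\begin{equation}\label{eq:gibbs}
\nu(I(w))\asymp e^{-k\PP(s)}q(w)^{-2s}\qquad(k\ge0,\ w\in\N^k).
\end{equation}
\end{lem}

In the rest of this subsection $1/2<s\le1$ and $\sigma=2s-1$. For $s=1$ we take $\nu=\cL$. By \eqref{eq:q} and \eqref{eq:gibbs},
\begin{equation}\label{eq:QI}
\nu(E\cap T^{-k}F)\asymp\nu(E)\nu(F)
\end{equation}
whenever $E$ is a union of cylinders of order $k$ and $F$ is a cylinder. The same then holds for every Borel set $F$. In particular $\nu(T^{-k}F)\asymp\nu(F)$. Thus any bounded number of events depending on disjoint intervals of indices are independent up to a constant factor. We refer to this as \emph{quasi-independence}.

We have $\nu\{2^m\le a_k<2^{m+1}\}\asymp2^{-\sigma m}$ for integers $m\ge0$. An integer $m\ge0$ is an ordered sum of $v$ non-negative integers in $\asymp(m+1)^{v-1}$ ways. Hence, for $1\le v\le\ell$,
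\begin{equation}\label{eq:tail}
\nu\{a_{k+1}\cdots a_{k+v}\ge t\}\asymp t^{-\sigma}\big(1+(\log t)^+\big)^{v-1}\qquad(t\ge1).
\end{equation}
The upper bound trivially remains true for $0<t<1$.

We call $\{k,\ldots,k+\ell-1\}$ the \emph{window} at $k$. For a finite set $K\subset\N$ put
$$E_K(t)=\{x\in\II\colon\Pi_k(x)\ge t\text{ for all }k\in K\}.$$
Cut $K$ wherever two successive elements differ by at least $\ell$, and call the pieces the \emph{clusters} of $K$. The events belonging to different clusters are quasi-independent. There are $O(1)$ clusters of size at most $r$ with a given largest element.

\begin{lem}\label{lem:cluster}
Let $t\ge2$ and $L=\log_2t$. If $\#K=p\ell+d\le r$ with $p\ge0$ and $1\le d\le\ell$, then
$$\nu(E_K(t))\ll t^{-\sigma(p+1)}L^{p(\ell-1)+\ell-d}.$$
\end{lem}

\begin{proof}
Write $K=\{k_1<k_2<\cdots\}$. The $p$ windows at $k_{i\ell+1}$, $0\le i<p$, are disjoint and end before $k_{p\ell+1}$. By \eqref{eq:tail}, each contributes a factor $O(t^{-\sigma}L^{\ell-1})$. So we may assume that $p=0$.

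If $d=1$, the claim is \eqref{eq:tail}. If $k_d-k_1\ge\ell$, the measure is $\ll t^{-2\sigma}L^{2\ell-2}\ll t^{-\sigma}$. Otherwise the windows at $k_1$ and $k_d$ share $v$ indices, where $1\le v\le\ell-d+1$. Let $V$ be the product of the partial quotients at these indices. Either $V\ge t$, or $2^{-j-1}t\le V<2^{-j}t$ for some $j\ge0$. In the second case the remaining factors of each of the two windows have product greater than $2^j$. Quasi-independence and \eqref{eq:tail} give
$$\nu(E_K(t))\ll t^{-\sigma}L^{v-1}\Big(1+\sum_{j\ge0}2^{\sigma j}\big(2^{-\sigma j}(j+1)^\ell\big)^2\Big)\ll t^{-\sigma}L^{\ell-d}.$$
\end{proof}

\subsection{Mass distribution and transference}
Let $0<s<1$. The mass distribution principle says that if $\mu(J)\le C|J|^s$ for all sufficiently short intervals $J$, then $\cH^s(E)\ge\mu(E)/C$ for every Borel set $E$. We verify its hypothesis through the quantities
$$\Delta_k(\mu)=\sup_{w\in\N^k}\mu(I(w))\,q(w)^{2s}\,w_k^{1-s}\qquad(k\ge1).$$

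\begin{lem}\label{lem:frost}
Let $\mu$ be a finite Borel measure on $\II$. If an interval $J$ is contained in a cylinder of order $m\ge0$, then
$$\mu(J)\ll|J|^s\sup_{k>m}\Delta_k(\mu).$$
\end{lem}

\begin{proof}
Denote the supremum by $\Delta$. Call $Q=f_w([1/a',1/a])$ a \emph{block} if $w$ has length at least $m$, $a\in\N$ and $a<a'\in\N\cup\{\infty\}$. By \eqref{eq:dist},
$$\mu(Q)\le\frac{\Delta}{q(w)^{2s}}\sum_{a\le c<a'}c^{-1-s}\ll\frac\Delta{q(w)^{2s}}\Big(\frac1{a^s}-\frac1{(a')^s}\Big)\le\frac\Delta{q(w)^{2s}}\Big(\frac1a-\frac1{a'}\Big)^s\ll\Delta|Q|^s.$$
It is therefore enough to cover $J$ by at most two blocks of length $O(|J|)$.

We may take $J$ open and non-empty. Let $I(w)$ be the smallest cylinder containing $J$. Then $f_w^{-1}(J)$ contains a point $1/c$ with $c\ge2$. If the closure of $f_w^{-1}(J)$ contains a cylinder of order one, a single block suffices, because adjacent cylinders of order one have comparable lengths. This always happens when $J$ shares an endpoint with $I(w)$.

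In the remaining case, cut $J$ at $f_w(1/c)$. Each of the two pieces lies in a cylinder with which it shares an endpoint. It then shares that endpoint with the smallest cylinder containing it, and the first case applies.
\end{proof}

\begin{pro}\label{pro:transfer}
Let $0<s<1$. Suppose that there is a constant $C$ with the following property: for all $m\ge0$ and $N\ge1$, the set $\bigcup_{n\ge N}A_n(\varphi(n+m))$ carries a probability measure $\mu$ with $\sup_k\Delta_k(\mu)\le C$. Then $\cH^s(\cF(\varphi)\cap J_0)=\infty$ for every non-degenerate interval $J_0\subset(0,1)$.
\end{pro}

\begin{proof}
Apart from rational points, $A_n(\varphi(n))$ is a union of cylinders of order $n+\ell-1$. Let $U_N$ be the union of the interiors of these cylinders over $n\ge N$. Then $\cF(\varphi)=\II\cap\bigcap_NU_N$. Call a measure \emph{simple} if its density is a step function with finitely many steps.

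We first claim that for each cylinder $I$ and each $N$ there is a simple probability measure $\mu_{I,N}$, with support in $U_N\cap\operatorname{int}I$, such that
\begin{equation}\label{eq:local}
\mu_{I,N}(J)\le C_1(|J|/|I|)^s\quad\text{for all intervals }J,
\end{equation}
where $C_1$ depends only on $C$ and $s$. Let $I=I(w)$ have order $m$. Since $f_w(A_n(t))\subset A_{n+m}(t)$, the image under $f_w$ of the measure in the hypothesis is carried by $U_N\cap\operatorname{int}I$. It satisfies \eqref{eq:local} by Lemma \ref{lem:frost} and \eqref{eq:dist}. Restrict it to a compact subset of $U_N\cap\operatorname{int}I$ of mass at least $1/2$, and normalise. Then spread the mass of each interval of a sufficiently fine dyadic grid uniformly over that interval. These two operations multiply the constant by at most $6$, and the claim follows.

We may assume that $J_0$ is closed. Fix $\varepsilon>0$ and let $\mu_0$ be normalised Lebesgue measure on $J_0$. Suppose that a simple measure $\mu_{N-1}$, with density at most $D$, has been constructed. Choose finitely many cylinders $I$ of one large order which lie in its support, carry all but at most $2^{-N-1}$ of its mass, and satisfy $2C_1D|I|^{1-s}\le2^{-N}\varepsilon$. Put
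$$\mu_N=\sum_I\mu_{N-1}(I)\,\mu_{I,N}.$$
An interval $J$ meets the interiors of at most two of these cylinders without containing those interiors. Hence \eqref{eq:local} gives
$$\mu_N(J)\le\mu_{N-1}(J)+2^{-N}\varepsilon|J|^s.$$
The supports of the $\mu_N$ are compact and nested, and the $N$-th lies in $U_N$. A weak limit point $\mu$ of $(\mu_N)$ is therefore supported in $J_0\cap\bigcap_NU_N$. It has mass at least $1/2$ and satisfies $\mu(J)\le|J|/|J_0|+\varepsilon|J|^s$. Thus $\mu$ has no atoms, and $\mu(J)\le2\varepsilon|J|^s$ for short $J$. It follows that $\cH^s(\cF(\varphi)\cap J_0)\ge1/(4\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:leb}
If $\varphi(n)\not\to\infty$, then \eqref{eq:series1} diverges and $\cF(\varphi)$ contains every $x$ with unbounded partial quotients. It then has full measure by the Borel--Bernstein theorem. So assume that $\varphi(n)\to\infty$.

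We have $\psi\le\varphi$, and $\psi(n)=\varphi(m)$ for some $m\ge n$, so that $A_n(\psi(n))\subset A_m(\varphi(m))$. Hence $\cF(\varphi)=\cF(\psi)$. Since $\psi$ is non-decreasing, \eqref{eq:series1} converges if and only if $\sum_j\xi_j^r$ does, where
$$\xi_j=\frac{2^j\log^{\ell-1}\psi(2^j)}{\psi(2^j)}.$$

\subsection{The convergence part}
Let $t\ge2$ and $L=\log_2t$. By Lemma \ref{lem:cluster} with $s=1$, the event belonging to a cluster of size $u\le r$ has measure $\ll t^{-1}L^{\ell-u}$. Indeed, for $u>\ell$ the additional power of $t^{-1}$ absorbs all powers of $L$. There are $O(n^i)$ subsets of $\{1,\ldots,n\}$ with $r$ elements and $i$ clusters. Therefore
$$\cL(A_n(t))\ll L^{-r}\sum_{i=1}^r\Big(\frac{nL^\ell}t\Big)^i\ll L^{-r}+\Big(\frac{nL^{\ell-1}}t\Big)^r.$$
Suppose that $\sum\xi_j^r<\infty$. Then $\psi(2^j)\ge2^j$ for large $j$, and for such $j$
$$\cL\big(A_{2^{j+1}}(\psi(2^j))\big)\ll j^{-r}+\xi_j^r.$$
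This is summable because $r\ge2$. As $\cF(\psi)\subset\limsup_jA_{2^{j+1}}(\psi(2^j))$, the Borel--Cantelli lemma shows that $\cF(\psi)$ is null.

\subsection{The divergence part}
For large $j$, choose $r$ disjoint intervals of integers in $(2^{j-1},2^j]$, each made up of $\lfloor2^{j-1}/(r\ell)\rfloor$ disjoint windows. Let $G_j$ be the event that, in each of the $r$ intervals, at least one of these windows has product at least $\psi(2^j)$. Then $G_j\subset A_{2^j}(\psi(2^j))$. Lemma \ref{lem:CE}, \eqref{eq:tail} and quasi-independence give
$$\cL(G_j)\gg\min\{1,\xi_j\}^r,\qquad\cL(G_i\cap G_j)\ll\cL(G_i)\cL(G_j)\quad(i\ne j).$$
If $\sum\xi_j^r=\infty$, then $G=\limsup G_j\subset\cF(\psi)$ has positive measure, again by Lemma \ref{lem:CE}.

Changing finitely many partial quotients does not affect membership of $G$. So \eqref{eq:QI} gives $\cL(G\cap E)\gg\cL(G)\cL(E)$ for every cylinder $E$, and hence for every Borel set $E$. Taking $E$ to be the complement of $G$ shows that $\cL(G)=1$.\qed

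\section{Proof of Theorem \ref{thm2}: \texorpdfstring{$1/2<s<1$}{1/2<s<1}}
In this section $\sigma=2s-1=s(1-\rho)$ and $\lambda=e^{\PP(s)}$. Note that $0<\rho<1<\lambda$. For any positive integer $u=p\ell+d$, with $p\ge0$ and $1\le d\le\ell$, put
$$h(u)=p+1+\frac{\rho^{\ell+1-d}}{1-\rho^\ell},\qquad\kappa(u)=p\ell'+(d-2)^+,\qquad\text{where }\ell'=\max\{1,\ell-1\}.$$
We write $g=g_{\ell,r}(s)=\sigma h(r)$ and $\kappa=\kappa_{\ell,r}=\kappa(r)$. Define
$$\theta_i=\frac{(1-\rho)\rho^i}{1-\rho^\ell}\qquad(0\le i<\ell),$$
and extend $\theta_i$ to $i\in\Z$ with period $\ell$. Any $\ell$ consecutive terms have sum $1$. Direct calculation gives
\begin{gather}
h(u+1)-h(u)=\theta_{-u}>0,\qquad h(u+\ell)=h(u)+1,\qquad\kappa(u+\ell)=\kappa(u)+\ell',\label{eq:h}\\
h(v+1)=1+\frac{\rho^{\ell-v}}{1-\rho^\ell}\qquad(0\le v\le\ell),\label{eq:h2}\\
\sigma(\theta_0+\cdots+\theta_{i-1})+s\theta_i=s\theta_0=\sigma h(1)\qquad(0\le i<\ell).\label{eq:theta}
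\end{gather}

\subsection{The convergence part}
We shall stop each cover at an index in the last large window, chosen according to the sizes of the partial quotients in that window. For $m=(m_0,\ldots,m_{\ell-1})\in\Z_{\ge0}^\ell$ put
$$S_i(m)=m_0+\cdots+m_{i-1}\quad(0\le i\le\ell),\qquad c(m)=\max_{0\le i<\ell}\big(\sigma S_i(m)+sm_i\big).$$
The next lemma shows that summing over these sizes loses only a constant factor.

\begin{lem}\label{lem:lattice}
For every real $L$ and $0\le j\le\ell$,
$$\sum_{m\colon S_\ell(m)\ge L}2^{\sigma S_j(m)-c(m)}\ll2^{-\sigma L\rho^j/(1-\rho^\ell)}.$$
\end{lem}

\begin{proof}
Fix $m$ with $S_\ell(m)\ge L$. For $0\le i\le\ell$ put
$$Y_i=\frac{c(m)}\sigma-S_i(m),\qquad Z_i=Y_i-\frac{\rho^iL}{1-\rho^\ell}.$$
For $i<\ell$ we have
$$s(Z_{i+1}-\rho Z_i)=s(Y_{i+1}-\rho Y_i)=c(m)-\sigma S_i(m)-sm_i\ge0.$$
Also $Z_0-Z_\ell=S_\ell(m)-L\ge0$. Thus $Z_0\ge Z_\ell\ge\rho^\ell Z_0$, which forces $Z_0\ge0$. The same inequalities give $\rho^\ell Z_0\le Z_i\le\rho^{-\ell}Z_0$ for all $i$. Since $m_i-\theta_iL=Z_i-Z_{i+1}$, we obtain
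$$\max_i|m_i-\theta_iL|\le\rho^{-\ell}Z_0\le\rho^{-2\ell}Z_j.$$
The summand equals $2^{-\sigma Y_j}$. It is therefore at most
$$2^{-\sigma L\rho^j/(1-\rho^\ell)}\cdot2^{-\sigma\rho^{2\ell}\max_i|m_i-\theta_iL|}.$$
The sum of the second factor over $\Z^\ell$ is bounded uniformly in $L$.
\end{proof}

\begin{pro}\label{pro:upper}
If $n$ is large and $\lambda^n\le t^g\le\lambda^{2n}$, then $\cH^s_\infty(A_n(t))\ll n^\kappa\lambda^nt^{-g}$.
\end{pro}

\begin{proof}
Put $L=\log_2t$, so that $L\asymp n$. The set $A_n(t)$ is the union of the sets $E_K(t)$ over all $K\subset\{1,\ldots,n\}$ with $\#K=r$. Fix such a $K$. Let $K_0$ be its last cluster and $K_1,\ldots,K_N$ its other clusters, and put $u_i=\#K_i$. Write
$$K_0=\{k_1<\cdots<k_{u_0}=j\},\qquad u_0=p\ell+d\quad(1\le d\le\ell),\qquad v=\min\{\ell,j-k_{p\ell+1}\}.$$
Then $d-1\le v\le\ell$. The window at $k_{p\ell+1}$ consists of $v$ indices smaller than $j$, together with the first $\ell-v$ indices of the window at $j$.

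\smallskip
\noindent\textbf{Step 1: the prefixes.}
Let $E_{K,m}$ be the part of $E_K(t)$ on which $2^{m_i}\le a_{j+i}<2^{m_i+1}$ for $0\le i<\ell$. It is empty unless $S_\ell(m)\ge L-\ell$, which we now assume. Let $W_m$ be the set of words $(a_1(x),\ldots,a_{j-1}(x))$ with $x\in E_{K,m}$. We claim that
\begin{equation}\label{eq:prefix}
\sum_{w\in W_m}q(w)^{-2s}\ll\lambda^jR\,L^{(v-1)^+}t^{-\sigma}2^{\sigma S_{\ell-v}(m)},\qquad R:=(t^{-\sigma}L^{\ell-1})^p\prod_{i=1}^N\nu(E_{K_i}(t)).
\end{equation}
By \eqref{eq:gibbs}, the sum is $\asymp\lambda^j\nu(\bigcup_{w\in W_m}I(w))$. The clusters $K_1,\ldots,K_N$ and the windows at $k_{i\ell+1}$, $0\le i<p$, involve disjoint intervals of indices, all lying before $k_{p\ell+1}$. They contribute the factor $R$.

If $v\ge1$, the first $v$ partial quotients in the window at $k_{p\ell+1}$ have product at least $t\,2^{-\ell-S_{\ell-v}(m)}$, and \eqref{eq:tail} gives the remaining factor. If $v=0$, that factor is $t^{-\sigma}2^{\sigma S_\ell(m)}\gg1$. This proves \eqref{eq:prefix}.

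\smallskip
\noindent\textbf{Step 2: the cover.}
Choose $i$ with $c(m)=\sigma S_i(m)+sm_i$. For each $w\in W_m$ there are $2^{S_i(m)}$ choices of $(a_j,\ldots,a_{j+i-1})$. For each choice, the points with $a_{j+i}\ge2^{m_i}$ lie in an interval of length at most $q(w)^{-2}2^{-2S_i(m)-m_i}$. Hence
$$\cH^s_\infty(E_{K,m})\le2^{-c(m)}\sum_{w\in W_m}q(w)^{-2s}.$$
Sum over $m$, using \eqref{eq:prefix}, Lemma \ref{lem:lattice} with $L-\ell$ in place of $L$, and \eqref{eq:h2}. The result is
$$\cH^s_\infty(E_K(t))\ll\lambda^jR\,L^{(v-1)^+}t^{-\sigma h(v+1)}\ll\lambda^jR\,L^{(d-2)^+}t^{-\sigma h(d)}.$$
The second step is an equality if $v=d-1$, and it follows from $h(v+1)>h(d)$ if $v\ge d$. Since $L\asymp n$,
\begin{equation}\label{eq:EK}
\cH^s_\infty(E_K(t))\ll\lambda^jn^{\kappa(u_0)}t^{-\sigma h(u_0)}\prod_{i=1}^N\nu(E_{K_i}(t)).
\end{equation}

\noindent\textbf{Step 3: the sum over $K$.}
There are $O(1)$ possibilities for $(u_0,\ldots,u_N)$. Fix one, and put
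$$v_i=\lceil u_i/\ell\rceil\quad(1\le i\le N),\qquad r'=u_0+\ell(v_1+\cdots+v_N)\ge r.$$
For each $j$ there are $O(n^N)$ sets $K$ of this type, and $\sum_{j\le n}\lambda^j\ll\lambda^n$.

Suppose that $r'>r$. By \eqref{eq:EK}, Lemma \ref{lem:cluster} and \eqref{eq:h}, the total contribution is at most $n^{O(1)}\lambda^nt^{-\sigma h(r')}$. This is $\ll\lambda^nt^{-g}$, because $h(r')>h(r)$ and $t$ is exponentially large in $n$.

Suppose that $r'=r$. Then $u_i=v_i\ell$ for $1\le i\le N$, and Lemma \ref{lem:cluster} gives
$$n\,\nu(E_{K_i}(t))\ll t^{-\sigma v_i}n^{1+(v_i-1)(\ell-1)}\le t^{-\sigma v_i}n^{v_i\ell'}.$$
By \eqref{eq:EK} and \eqref{eq:h}, the total contribution is $\ll\lambda^nn^{\kappa(r)}t^{-\sigma h(r)}$, as required.
\end{proof}

Now assume that $\sum n^\kappa\lambda^n\varphi(n)^{-g}<\infty$, and put $t_n=\min\{\varphi(n),\lambda^{2n/g}\}$. The series still converges with $t_n$ in place of $\varphi(n)$, and Proposition \ref{pro:upper} applies to $t_n$ for large $n$. Thus
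$$\cH^s_\infty(\cF(\varphi))\le\sum_{n\ge N}\cH^s_\infty(A_n(t_n))\longrightarrow0\qquad(N\to\infty),$$
and so $\cH^s(\cF(\varphi))=0$.

\subsection{The divergence part}
The main step is the construction of a measure on a single set $A_n(t)$.

\begin{pro}\label{pro:lower}
Let $n$ be sufficiently large in terms of $\ell,r,s$, and let $\lambda^n\le t^g\le n^{\kappa+2}\lambda^n$. Then $A_n(t)$ carries a probability measure $\mu_n$ such that
$$\Delta_k(\mu_n)\ll
\begin{cases}
1,&k<n,\\
n^{-\kappa}\lambda^{-n}t^g\,\lambda^{-(k-n)/2},&k\ge n.
\end{cases}$$
\end{pro}

For the proof, put $L=\log_2t\asymp n$, and fix $\varepsilon=\varepsilon(\ell,r,s)>0$ with $\varepsilon\le\theta_{\ell-1}/2$ and $(g+1)\varepsilon<\sigma\theta_0$.

\subsubsection{Construction of the patterns}
A \emph{pattern} $\pi$ consists of a set $D\subset\N$ and integers $m_i$, $i\in D$, of the following form.

If $\ell=1$, then $D$ is any set of $r$ integers in $[(1-\varepsilon)n,n]$ that contains $n$, and $m_i=\lceil L\rceil$ for $i\in D$.

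If $\ell\ge2$, then $D=\{n-r+1,\ldots,n+\ell-1\}$ and
$$m_{n-r+j}=\lceil\theta_{j-r}L\rceil+z_{j-1}-z_j\qquad(1\le j\le r+\ell-1).$$
Here $z_0,\ldots,z_{r+\ell-1}$ are any integers in $[0,\varepsilon L]$ such that
$$z_j=0\quad\text{if }\ell\mid j\text{ or }j\ge r-1,\qquad z_j\ge z_{j+\ell}\quad\text{for }0\le j\le r-1.$$

In both cases the number of patterns is $\asymp n^\kappa$. For $\ell=1$ this holds because $\kappa=r-1$. For $\ell\ge2$, the number of indices $j$ at which $z_j$ may be non-zero is $r-2-\lfloor(r-2)/\ell\rfloor=\kappa$. Every non-increasing choice of these $\kappa$ values is allowed, and $(m_i)$ determines $(z_j)$.

Every pattern satisfies $m_i\ge\theta_{\ell-1}L/2$ for $i\in D$. The set $D$ contains $r$ windows, all starting at or before $n$, and the sum of the $m_i$ over each of them is at least $L$. For $\ell\ge2$ this follows from $z_j\ge z_{j+\ell}$. Moreover, by \eqref{eq:h},
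\begin{equation}\label{eq:pattern}
m_{n+i}=\lceil\theta_iL\rceil\quad(0\le i<\ell),\qquad\sum_{i\in D,\,i<n}m_i=\big(h(r)-h(1)\big)L+O(1).
\end{equation}

For $j\in D$ put
$$c_j=\sigma\sum_{i\in D,\,i<j}m_i+sm_j=\sigma\sum_{i\in D,\,i\le j}m_i+(1-s)m_j.$$
If $j\ge n$, then \eqref{eq:pattern} and \eqref{eq:theta} give $c_j=gL+O(1)$. If $j<n$, they give
$$c_j\le\big(g-\sigma h(1)+(1-s)\theta_0+\varepsilon\big)L+O(1)=(g-\sigma\theta_0+\varepsilon)L+O(1).$$
On the other hand, $\lambda^j\ge\lambda^{(1-\varepsilon)n}\ge n^{-\kappa-2}2^{(1-\varepsilon)gL}$. By the choice of $\varepsilon$, we conclude that for $j\in D$
\begin{equation}\label{eq:cj}
\lambda^{-j}2^{c_j}\ll
\begin{cases}
1,&j<n,\\
\lambda^{-n}t^g,&j\ge n.
\end{cases}
\end{equation}

\subsubsection{The mass distribution}
For a pattern $\pi$ and a large constant $M$, let
$$X_\pi=\big\{x\in\II\colon2^{m_i}\le a_i(x)<2^{m_i+1}\text{ for }i\in D,\ \ a_i(x)\le Mi^{2/\sigma}\text{ for }i\notin D\big\}.$$
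Then $X_\pi\subset A_n(t)$. By quasi-independence, the conditions at $i\in D$ define a set of $\nu$-measure $\asymp2^{-\sigma\sum_{i\in D}m_i}$. The condition at a given $i\notin D$ fails on a proportion $O(M^{-\sigma}i^{-2})$ of this set. We may therefore fix $M=M(\ell,r,s)$ so that
\begin{equation}\label{eq:Xpi}
\nu(X_\pi)\asymp2^{-\sigma\sum_{i\in D}m_i}.
\end{equation}
Since $n$ is large and $m_i\gg n$, we have
\begin{equation}\label{eq:sep}
Mi^{2/\sigma}<2^{m_i}\qquad(i\in D).
\end{equation}
Two different patterns thus impose incompatible conditions on $a_i$ for some $i<n$. Consequently, \emph{a cylinder of order at least $n$ meets at most one of the sets $X_\pi$}.

Let $\mu_\pi$ be the normalised restriction of $\nu$ to $X_\pi$, and let $\mu_n$ be the average of the $\mu_\pi$ over all patterns.

\subsubsection{H\"older estimates for cylinders}
Let $w\in\N^k$ be such that $I(w)$ meets $X_\pi$. By \eqref{eq:gibbs}, quasi-independence and \eqref{eq:Xpi},
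\begin{equation}\label{eq:cyl}
\mu_\pi(I(w))\,q(w)^{2s}w_k^{1-s}\ll\lambda^{-k}\,2^{\sigma\sum_{i\in D,\,i\le k}m_i}\,w_k^{1-s}.
\end{equation}
If $k<\min D$, this is $\ll\lambda^{-k}k^{2/\sigma}\ll1$. Otherwise let $j$ be the largest element of $D$ with $j\le k$. Then
$$w_k\le2^{m_j+1}(1+k-j)^{2/\sigma}.$$
This is clear for $k=j$. For $k>j$ it follows from \eqref{eq:sep} and $k\le j(1+k-j)$. So \eqref{eq:cyl} yields
$$\Delta_k(\mu_\pi)\ll\lambda^{-j}2^{c_j}\,\lambda^{-(k-j)/2}.$$

For $k<n$, \eqref{eq:cj} now gives $\Delta_k(\mu_\pi)\ll1$, and averaging gives $\Delta_k(\mu_n)\ll1$. For $k\ge n$ we have $n\le j<n+\ell$, so $\Delta_k(\mu_\pi)\ll\lambda^{-n}t^g\lambda^{-(k-n)/2}$. At most one $\mu_\pi$ charges a given cylinder of order $k\ge n$, so averaging gains the factor $n^{-\kappa}$. This proves Proposition \ref{pro:lower}.

\subsubsection{Combining different values of $n$}
Assume that $\sum n^\kappa\lambda^n\varphi(n)^{-g}=\infty$. Given $m\ge0$ and $N\ge1$, put
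$$\omega_n=\min\{1,\,n^\kappa\lambda^n\varphi(n+m)^{-g}\},$$
and define $t_n\ge\varphi(n+m)$ by $\omega_n=n^\kappa\lambda^nt_n^{-g}$. The series $\sum\omega_n$ diverges, and it still diverges after the terms with $\omega_n<n^{-2}$ are removed. So there is a finite set $\mathcal N$ of large integers $n\ge N$ with
$$n^{-2}\le\omega_n\le1\quad(n\in\mathcal N),\qquad1\le\sum_{n\in\mathcal N}\omega_n\le2.$$
Proposition \ref{pro:lower} applies to each $n\in\mathcal N$ with $t=t_n$. The measure $\mu=\sum_{n\in\mathcal N}\omega_n\mu_n$ has mass at least $1$ and is carried by $\bigcup_{n\ge N}A_n(\varphi(n+m))$. For every $k$,
$$\Delta_k(\mu)\ll\sum_{n\in\mathcal N,\,n>k}\omega_n+\sum_{n\le k}\lambda^{-(k-n)/2}\ll1.$$
The constant does not depend on $m$ or $N$. After normalising $\mu$, Proposition \ref{pro:transfer} completes the proof of part (1).\qed

\section{Proof of Theorem \ref{thm2}: \texorpdfstring{$0<s\le1/2$}{0<s<=1/2}}
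The pressure is infinite in this range. The critical growth of $\varphi$ is found instead by balancing the terms in \eqref{eq:first}.

\subsection{The critical growth for \texorpdfstring{$s=1/2$}{s=1/2}}
For $t\ge3$ let
$$\Phi(t)=\frac12\big(\Li(t)-\log\log t\big),\qquad\text{so that}\qquad\Phi'(t)=\frac{1-1/t}{2\log t}>0.$$
Let $\tau$ be the inverse function of $\Phi$. Then
\begin{equation}\label{eq:tau}
\tau(u)\sim2u\log u,\qquad\tau'(u)\sim2\log u\qquad(u\to\infty).
\end{equation}
For fixed $C$ we have $\Li(\tau(n-C))=2n-2C+\log\log n+o(1)$. Hence the condition in part (2) of Theorem \ref{thm2} is equivalent to the following:
\begin{equation}\label{eq:half}
\text{for every }C>0,\quad\log\varphi(n)\le\ell\,\tau(n-C)\quad\text{for infinitely many }n.
\end{equation}

\begin{lem}\label{lem:orbit}
There is an absolute constant $u_0\ge1$ with the following property. Let $u\ge u_0$ and $-1\le\gamma\le2$. Define an increasing sequence by
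$$t_0=\tau(u),\qquad t_k-2\log(t_k+\gamma)=t_{k-1}.$$
Then for all $k\ge1$,
$$\prod_{i=1}^k(t_i+\gamma)=e^{(t_k-t_0)/2},\qquad\tau\big(u+k-\tfrac18\big)\le t_k\le\tau\big(u+k+\tfrac18\big).$$
\end{lem}

\begin{proof}
The sequence is well defined for large $u$, since $t-2\log(t+\gamma)$ is eventually increasing and unbounded. The product formula is immediate.

Write $t=t_k$ and $\delta=t_k-t_{k-1}=2\log t+O(1/t)$. We have $\Phi''(t)=-1/(2t\log^2t)+O(t^{-2})$ and $\Phi'''(t)=O(t^{-2})$. Taylor's formula gives
\begin{align*}
\Phi(t_k)-\Phi(t_{k-1})&=\delta\Phi'(t)-\frac{\delta^2}2\Phi''(t)+O\Big(\frac{\delta^3}{t^2}\Big)\\
&=\Big(1-\frac1t\Big)+\frac1t+O\Big(\frac1{t\log t}\Big)=1+O\Big(\frac{t_k-t_{k-1}}{t_k\log^2t_k}\Big).
\end{align*}
The sum of all the error terms is $\ll\int_{t_0}^\infty dt/(t\log^2t)=1/\log t_0$. It is smaller than $1/8$ if $u_0$ is large enough.
\end{proof}

\subsection{The convergence part for \texorpdfstring{$s=1/2$}{s=1/2}}
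For $u\ge u_0$ put
$$V_u=\big\{x\in\II\colon\log a_k(x)>\tau\big(u+k+\tfrac18\big)\text{ for some }k\ge1\big\}.$$
Apply \eqref{eq:first} to the sequence of Lemma \ref{lem:orbit} with $\gamma=2$, and use $\sum_{a\le e^t}1/a\le t+1$. With $R_k=\prod_{i=1}^k\frac{t_i+1}{t_i+2}$ and $R_0=1$, we get
\begin{equation}\label{eq:V}
\cH^{1/2}_\infty(V_u)\le e^{-t_0/2}\sum_{k\ge1}\frac{R_{k-1}}{t_k+2}=e^{-t_0/2}\sum_{k\ge1}(R_{k-1}-R_k)\le e^{-\tau(u)/2}.
\end{equation}

Suppose that \eqref{eq:half} fails. Then there is $C$ such that $\log\varphi(n)>\ell\tau(n-C)$ for all large $n$. Define
$$\beta(x)=\inf\{\beta\colon\log a_k(x)\le\tau(k+\beta)\text{ for all large }k\}\in[-\infty,\infty].$$
The set $\{\beta(x)=\infty\}$ lies in every $V_u$, so it is $\cH^{1/2}$-null. If $x\in A_n(\varphi(n))$ with $n$ large, then $\log a_k(x)>\tau(n-C)$ for some $k<n+\ell$. Hence $\beta(x)\ge-C-\ell$ on $\cF(\varphi)$.

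It remains to treat the points of $\cF(\varphi)$ at which $\beta(x)$ is finite. They are covered by countably many sets $X$ of the following kind. Fix a rational $\beta$, an integer $k_0\ge1$ with $k_0+\beta\ge u_0+1$, and a cylinder of order $k_0$. Let $X$ consist of the points of $\cF(\varphi)$ in this cylinder for which
\begin{equation}\label{eq:X}
\log a_k\le\tau(k+\beta)\ \text{ for all }k>k_0,\qquad\log a_k>\tau\big(k+\beta-\tfrac18\big)\ \text{ for infinitely many }k.
\end{equation}
We show that $X$ is null. In the rest of this subsection, constants may depend on $C$ and on the data defining $X$.

Let $x\in X\cap A_n(\varphi(n))$ with $n$ large, and let $k\le n$ satisfy $\Pi_k(x)\ge\varphi(n)$. The products $\Pi_1,\ldots,\Pi_{k_0}$ are bounded on $X$, so $k>k_0$. By \eqref{eq:X}, $\tau(k+\ell+\beta)>\tau(n-C)$, and hence $k\ge n-O(1)$. By \eqref{eq:X} and \eqref{eq:tau},
$$\log a_k(x)\ge\ell\tau(n-C)-(\ell-1)\tau(n+\ell+\beta)\ge\tau(k+\beta)-O(\log n).$$
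Since $r\ge2$, there are two such indices $k$. Consequently there is a constant $H$ such that every $x\in X$ satisfies
\begin{equation}\label{eq:pair}
\log a_i\ge\tau(i+\beta)-H\log j,\qquad\log a_j\ge\tau(j+\beta)-H\log j
\end{equation}
for infinitely many pairs $(i,j)$ with $j-H\le i<j$.

Fix such a pair with $j$ large. Let $X_{i,j}$ be the set of $x\in X$ satisfying \eqref{eq:pair}, and let $W$ be the set of their prefixes of length $j$. For $k=i,j$, the sum of $1/a$ over the admissible values of $a_k$ is $O(\log j)$, while $\tau(k+\beta)\asymp j\log j$. Therefore
$$\sum_{w\in W}\frac1{q(w)}\ll\frac1{j^2}\prod_{k_0<k\le j}\big(\tau(k+\beta)+1\big)\le\frac1{j^2}\exp\Big(\frac12\tau\big(j+\beta+\tfrac14\big)\Big).$$
The last step uses Lemma \ref{lem:orbit} with $\gamma=1$ and $u=k_0+\beta+\frac18$.

The second condition in \eqref{eq:X} shows that $T^j(X)\subset V_{j+\beta-1/4}$. Thus $X_{i,j}$ is contained in $\bigcup_{w\in W}f_w(V_{j+\beta-1/4})$. By \eqref{eq:dist}, \eqref{eq:V} and \eqref{eq:tau},
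$$\cH^{1/2}_\infty(X_{i,j})\ll\frac1{j^2}\exp\Big(\frac12\tau\big(j+\beta+\tfrac14\big)-\frac12\tau\big(j+\beta-\tfrac14\big)\Big)=j^{-3/2+o(1)}.$$
This is summable over the pairs $(i,j)$, and every point of $X$ lies in infinitely many $X_{i,j}$. Hence $\cH^{1/2}(X)=0$, and so $\cH^{1/2}(\cF(\varphi))=0$.

\subsection{The divergence part for \texorpdfstring{$s=1/2$}{s=1/2}}
Assume \eqref{eq:half}. Let $(t_k)$ be the sequence of Lemma \ref{lem:orbit} with $u=u_0$ and $\gamma=-1$. Given $m$ and $N$, we can choose a large $n\ge N$ with
$$\log\varphi(n+m)\le\ell\,\tau(n-r)\le\ell\,t_{n-r}.$$
Let $\mathcal A_k$ be the set of integers in $[1,e^{t_k}]$ if $k\le n-r$, and in $[e^{t_{n-r}},10e^{t_{n-r}}]$ if $k>n-r$. Define a probability measure $\mu$ on $\{x\colon a_k(x)\in\mathcal A_k\text{ for all }k\}$ by
$$\mu(I(wa))=\frac{\mu(I(w))}{Z(w)}\cdot\frac{q(w)}{q(wa)},\qquad Z(w)=\sum_{c\in\mathcal A_k}\frac{q(w)}{q(wc)}\qquad(w\in\N^{k-1},\ a\in\mathcal A_k).$$
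The products $\Pi_{n-r+1},\ldots,\Pi_n$ are all at least $\varphi(n+m)$ on this set. So $\mu$ is carried by $A_n(\varphi(n+m))$.

By \eqref{eq:dist}, $Z(w)\ge\sum_{c\in\mathcal A_k}1/(c+1)$. This is at least $t_k-1$ for $k\le n-r$, and at least $1$ for $k>n-r$. Put $k'=\min\{k,n-r\}$. For every $w\in\mathcal A_1\times\cdots\times\mathcal A_k$ we obtain
$$\mu(I(w))\,q(w)\le\prod_{i=1}^{k'}\frac1{t_i-1}=e^{(t_0-t_{k'})/2},\qquad w_k\le10e^{t_{k'}}.$$
Hence $\Delta_k(\mu)\le\sqrt{10}\,e^{t_0/2}$ for all $k$. This bound does not depend on $m$ or $N$, and Proposition \ref{pro:transfer} completes the proof of part (2).\qed

\subsection{The convergence part for \texorpdfstring{$s<1/2$}{s<1/2}}
Now $\rho>1$ and $1-2s=s(\rho-1)$. Suppose that $\rho^{-n}\log\varphi(n)\to\infty$. For $Q>0$ put $t_k=Q(\rho^k-1)$. Then
$$st_k-(1-2s)\sum_{i=1}^{k-1}t_i=(1-2s)Qk.$$
If $x\in A_n(\varphi(n))$ with $n$ large, then for some $k<n+\ell$
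$$\log a_k(x)\ge\ell^{-1}\log\varphi(n)>Q\rho^{n+\ell}>t_k.$$
Since $\sum_{a\le e^t}a^{-2s}\le e^{(1-2s)t}/(1-2s)$, inequality \eqref{eq:first} gives
$$\cH^s_\infty(\cF(\varphi))\le\sum_{k\ge1}\Big(\frac{e^{-(1-2s)Q}}{1-2s}\Big)^k.$$
Letting $Q\to\infty$ shows that $\cH^s(\cF(\varphi))=0$.

\subsection{The divergence part for \texorpdfstring{$s<1/2$}{s<1/2}}
Suppose that $\log\varphi(n)\le Q_0\rho^n$ for infinitely many $n$. A given non-degenerate interval $J$ contains a cylinder $I(w')$, say of order $m$. Choose $Q\ge Q_0\rho^{m+r}$ with $e^{(1-2s)Q}>4$. Put $t_k=Q(\rho^k+1)$ and
$$E=\{x\in\II\colon e^{t_k}\le a_k(x)\le3e^{t_k}\text{ for all }k\ge1\}.$$
For $x\in f_{w'}(E)$, $n\ge m+r$ and $n-r<k\le n$, we have $\log\Pi_k(x)\ge Q\rho^{k-m}\ge Q_0\rho^n$. Therefore $f_{w'}(E)\subset\cF(\varphi)\cap J$. As $f_{w'}$ is bi-Lipschitz, it suffices to show that $\cH^s(E)=\infty$.

Let $\mu$ be the probability measure on $E$ under which the $a_k$ are independent and uniformly distributed on their ranges. For an admissible word $w$ of length $k$,
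$$\mu(I(w))\le e^{-(t_1+\cdots+t_k)},\qquad q(w)\le4^ke^{t_1+\cdots+t_k}.$$
It follows that
$$\Delta_k(\mu)\le3\cdot4^k\exp\Big(st_k-(1-2s)\sum_{i=1}^{k-1}t_i\Big)=3e^{2sQ\rho}\big(4e^{-(1-2s)Q}\big)^k\longrightarrow0.$$
By Lemma \ref{lem:frost} and the mass distribution principle, every $w\in\N^k$ satisfies
$$\mu(I(w))\ll\cH^s(E\cap I(w))\sup_{j>k}\Delta_j(\mu).$$
Summing over $w$ and letting $k\to\infty$ gives $\cH^s(E)=\infty$. This proves part (3), and with it Theorem \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm3}}
Write $g=g_{\ell,r}$ and $\Gamma(s)=\PP(s)/g(s)$ for $1/2<s<1$. The function $g$ is positive and continuous. It tends to $1/(2\ell)$ as $s\downarrow1/2$ and to $\lceil r/\ell\rceil$ as $s\uparrow1$. So $\Gamma$ is positive and continuous, with limits $\infty$ and $0$ at these endpoints.

We claim that $\Gamma$ is strictly decreasing. Suppose that $s<s'$ and $\Gamma(s')\ge\Gamma(s)$. Since $\PP(s')<\PP(s)$, we have $g(s')<g(s)$. Consider the function
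$$\varphi(n)=2n^{(\kappa_{\ell,r}+1)/g(s')}e^{n\Gamma(s)}.$$
The series in Theorem \ref{thm2}(1) converges at $s$ and diverges at $s'$. This gives $\cH^s(\cF(\varphi))=0$ and $\cH^{s'}(\cF(\varphi))=\infty$, which is impossible. The claim follows.

Now let $\varphi$ be arbitrary. The series in Theorem \ref{thm2}(1) converges if $\Gamma(s)<\log B$, and its terms are unbounded if $\Gamma(s)>\log B$. So the dimension is $1$ when $B=1$, and it is the unique root of $\Gamma(s)=\log B$ when $1<B<\infty$.

When $B=\infty$, the same argument shows that the dimension is at most $1/2$. For $0<s<1/2$, the quantity $\liminf\rho^{-n}\log\varphi(n)$ is $0$ if $\rho>b$ and is $\infty$ if $\rho<b$. Since $s=1/(1+\rho)$, Theorem \ref{thm2}(3) gives the dimension $1/(1+b)$.\qed

\end{document}
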